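# A Short Proof of the Empirical Bayes Bound for Heteroskedastic Mean Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Shetty and Shkrob (2026) proposed estimating the common mean of Gaussian observations with unknown, unequal variances by fitting a normal scale mixture by maximum likelihood. They showed that the error is controlled by a Hellinger modulus of continuity, and deduced near-minimax rates for the subset-of-signals problem. We give a short, self-contained proof of both results.

The main step is to write every scale mixture as a nonnegative combination of fixed functions, with geometrically decaying weights. Rounding the weights upward gives a small family of pointwise upper bounds, to which Markov's inequality applies directly. No moment matching, Chebyshev approximation or empirical process theory is needed. The argument also lowers the factor $\log^6(nR)\log\log(nR)$ in the original bound to $\log(eR)\log^2(en)$, where $R$ is the ratio of the largest to the smallest admissible standard deviation.

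## 1 Introduction

Measurements of one quantity often differ in precision, and the precisions are often unrecorded. The basic model for this situation consists of independent observations $X_i\sim\mathcal N(\mu,\sigma_i^2)$, $i\in[n]$, with $\mu$ and all the $\sigma_i$ unknown. Inverse-variance weighting is unavailable, and one very noisy observation can ruin the sample mean. A standard benchmark is the *subset-of-signals* problem (Liang and Yuan, 2020), in which at least $m$ of the $\sigma_i$ are at most $1$.

Han, Shetty and Shkrob (2026), henceforth HSS, approached the problem through empirical Bayes. Let $\varphi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density, and set

$$
f_{\nu,G}(x)=\int\varphi_\sigma(x-\nu)\,G(d\sigma),\qquad G_n=\frac1n\sum_{i=1}^n\delta_{\sigma_i}.
$$

Then $f_{\mu,G_n}$ is the average of the densities of the observations. Given bounds $0<\sigma_{\min}\le\sigma_i\le\sigma_{\max}<\infty$, their estimator is the first component of

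$$
(\widehat\mu,\widehat G)\in\operatorname*{arg\,max}_{\nu\in\mathbb R,\ \operatorname{supp}(G)\subseteq[\sigma_{\min},\sigma_{\max}]}\ \prod_{i=1}^n f_{\nu,G}(X_i). \tag{1}
$$

HSS proved a near-optimal guarantee for this estimator which depends only polylogarithmically on $R=\sigma_{\max}/\sigma_{\min}$. Obtaining that dependence is the hard part of their analysis. We show that it follows from the power series of the exponential function.

### 1.1 Main results

For nonnegative integrable functions, write $H(f,g)=\|\sqrt f-\sqrt g\|_{L^2}$. The Hellinger modulus of continuity is

$$
\omega_{H^2,G}(t)=\sup\{|\nu_1-\nu_2|:\ H^2(f_{\nu_1,G},f_{\nu_2,G})\le t\}.
$$

Throughout, $\delta\in(0,1)$, the letter $C$ denotes universal constants, and

$$
L=\log(eR)\log^2(en)+\log(1/\delta).
$$

Each bound below holds simultaneously for all maximizers in (1). The first is the instance-dependent guarantee of HSS.

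**Theorem 1.1.** *Suppose $\sigma_i\in[\sigma_{\min},\sigma_{\max}]$ for all $i$. With probability at least $1-\delta$,*

$$
|\widehat\mu-\mu|\le\frac12\,\omega_{H^2,G_n}\Big(\frac{CL}{n}\Big).
$$

Theorem 1.1 of HSS has $\log^6(nR)\log\log(nR)+\log(1/\delta)$ in place of $L$. Since $L\le\log^3(enR)+\log(1/\delta)$ and the modulus is nondecreasing, our statement implies theirs. The second result is their subset-of-signals guarantee.

**Theorem 1.2.** *Suppose also that at least $m\ge CL$ of the $\sigma_i$ are at most $1$. With probability at least $1-\delta$,*

$$
|\widehat\mu-\mu|\le CL^{3/2}\begin{cases}(n/m^4)^{1/2}&\text{if } m\le n^{1/4},\\[2pt] (n/m^4)^{1/6}&\text{if } m\ge n^{1/4}.\end{cases}
$$

HSS display the polylogarithmic lower bound on $m$ only in the first case. Their derivation uses it in both, and it cannot be omitted (Remark B.1).

### 1.2 Outline of the proof

As in HSS, the mean is controlled through the fitted density.

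**Theorem 1.3.** *Under the assumption of Theorem 1.1, with probability at least $1-\delta$,*

$$
H^2(f_{\widehat\mu,\widehat G},f_{\mu,G_n})\le\frac{CL}{n}.
$$

**Remark 1.1.** Fix $\beta\in(0,1]$. If $(\widehat\mu,\widehat G)$ attains only a fraction $\beta$ of the maximum in (1), all three theorems hold with $L+\log(1/\beta)$ in place of $L$.

Theorem 1.3 is proved in Section 3. Theorem 1.1 follows from it by a reflection (Appendix A).

**Covering the scale mixtures.** To prove their version of Theorem 1.3, HSS approximate the Gaussian kernel by Chebyshev polynomials in logarithmic coordinates, match generalized moments, and truncate in both $x$ and $\sigma$. They then convert the resulting sup-norm cover into Hellinger brackets, and apply a bracketing-integral inequality with peeling. Two observations replace these steps.

- If $\tau^2\le\sigma^2<2\tau^2$, the Taylor series of $\varphi_\sigma/\varphi_\tau$ expresses $\varphi_\sigma$ through nonnegative functions that depend only on $\tau$. The $k$-th weight lies in $[0,2^{-k}]$. Rounding the weights upward therefore gives an upper bound on the whole real line, at a small cost in total mass.
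- An upper bound of this kind is all that the likelihood requires. One union bound completes the argument.

**Bounding the modulus.** Theorem 1.2 follows from Theorem 1.1 and the next inequality of HSS. Appendix B gives a shortened proof.

**Lemma 1.1.** *Let $G$ be a probability measure on $(0,\infty)$ with $G((0,1])\ge p>0$. For $0<t\le p/16$,*

$$
\omega_{H^2,G}(t)\le C\max\Big\{\Big(\frac{t^3}{p^4}\Big)^{1/2},\Big(\frac{t^3}{p^4}\Big)^{1/6}\Big\}.
$$

## 2 Related work

**Heteroskedastic mean estimation.** The model was studied by Chierichetti et al. (2014), Liang and Yuan (2020), Pensia et al. (2022) and Devroye et al. (2023). Compton and Valiant (2024) determined the subset-of-signals rate up to logarithmic factors. The closest work to ours is HSS, which contains the only earlier proof we know of these guarantees for (1). The estimator, the form of the theorems and the route through density estimation are theirs. So are the reflection in Appendix A, the two test sets in Appendix B, and the use of a grid and unimodality to handle the location.

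**Modulus of continuity.** The Hellinger modulus as a benchmark goes back to Donoho and Liu (1991). Compton and Valiant (2025) nearly attain it for mixtures of symmetric log-concave densities, and Compton and Schramm (2026) extend this to regression. Wang and Gao (2026) attain it without logarithmic loss for symmetric log-concave densities. These papers analyze estimators other than (1).

**Likelihood bounds.** Lemma 3.1 is a standard argument, which we include in full. Applying Markov's inequality to the square root of a likelihood ratio is classical; see Wong and Shen (1995), and T. Zhang (2006) for the use of upper brackets alone. C.-H. Zhang (2009) and Jiang and Zhang (2009) treat non-identically distributed observations by passing to their average density.

**Entropy of mixtures.** Ghosal and van der Vaart (2001) bound the entropy of normal mixtures by moment matching. A centered scale mixture is a Laplace transform in $x^2$, and Gao, Li and Wellner (2010) give polylogarithmic bracketing bounds for bounded Laplace transforms. Dyadic blocks, series expansions and rounded coefficients are familiar devices for such classes. Identity (3) below is also classical: it expresses a scaled $\chi^2$ law as a negative binomial mixture of $\chi^2$ laws (Robbins and Pitman, 1949). Our contribution is to use the nonnegativity of this expansion to obtain, in one step, the cover needed for (1).

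## 3 Density Estimation: Proof of Theorem 1.3

The estimator (1) is equivariant, and $H$ is invariant, under the map $x\mapsto(x-\mu)/\sigma_{\min}$. In this section we may therefore assume that $\mu=0$ and $[\sigma_{\min},\sigma_{\max}]=[1,R]$. All mixing distributions are supported on $[1,R]$.

### 3.1 A Likelihood Bound in the Compound Setting

**Definition 3.1.** An *$\varepsilon$-upper cover* of a family $\mathcal F$ of probability densities is a finite set of measurable functions $g\ge0$, each with $\int g\le1+\varepsilon$, such that every $f\in\mathcal F$ lies pointwise below one of them.

**Lemma 3.1.** *Let $X_1,\dots,X_n$ be independent with positive densities $f_1,\dots,f_n$, and let $\bar f=\frac1n\sum_i f_i$. Let $\mathcal F$ be a family of positive densities with an $\varepsilon$-upper cover of size at most $N$. With probability at least $1-\delta$, every $f\in\mathcal F$ satisfies*

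$$
H^2(f,\bar f)\le4\varepsilon+\frac4n\log\frac N\delta+\frac2n\sum_{i=1}^n\log\frac{\bar f(X_i)}{f(X_i)}. \tag{2}
$$

*Proof.* For $g$ in the cover, put $\rho_g=\int\sqrt{g\bar f}$. By independence and the AM–GM inequality,

$$
\mathbb E\prod_{i=1}^n\sqrt{\frac{g(X_i)}{\bar f(X_i)}}=\prod_{i=1}^n\int f_i\sqrt{g/\bar f}\le\Big(\int\bar f\sqrt{g/\bar f}\Big)^n=\rho_g^n .
$$

By Markov's inequality and a union bound, with probability at least $1-\delta$ we have $\prod_i\sqrt{g(X_i)/\bar f(X_i)}\le\rho_g^nN/\delta$ for all $g$ in the cover.

On this event, take $f\in\mathcal F$ and a member $g\ge f$ of the cover. Using $1-\rho_g\le-\log\rho_g$ and then $g\ge f$, we get

$$
H^2(g,\bar f)\le\varepsilon+2(1-\rho_g)\le\varepsilon+\frac2n\log\frac N\delta+\frac1n\sum_{i=1}^n\log\frac{\bar f(X_i)}{f(X_i)} .
$$

Also $H^2(f,g)\le\int(g-f)\le\varepsilon$. Now (2) follows from $H^2(f,\bar f)\le2H^2(f,g)+2H^2(g,\bar f)$. ∎

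### 3.2 Upper Covers for the Normal Scale Mixture

Let $J=\lfloor2\log_2R\rfloor+1$ and $K=\lceil\log_2n\rceil$. We first cover the centered mixtures.

**Lemma 3.2.** *The family of all $f_{0,G}$ has a $\frac{J(K+2)}{n}$-upper cover of size at most $(n+1)^{JK}$.*

*Proof.* Put $\tau_j=2^{j/2}$, so that the blocks $[\tau_j,\tau_{j+1})$, $0\le j<J$, cover $[1,R]$. For $k\ge0$, define

$$
q_{jk}(x)=\frac1{k!}\Big(\frac{x^2}{2\tau_j^2}\Big)^k\varphi_{\tau_j}(x).
$$

These functions are nonnegative, and the formula for Gaussian moments gives $\int q_{jk}=\frac{1\cdot3\cdots(2k-1)}{2\cdot4\cdots(2k)}\le1$.

For $\sigma$ in block $j$, the number $r=1-\tau_j^2/\sigma^2$ lies in $[0,\frac12)$, and

$$
\varphi_\sigma(x)=\frac{\tau_j}{\sigma}\exp\Big(\frac{rx^2}{2\tau_j^2}\Big)\varphi_{\tau_j}(x)=\sum_{k\ge0}\frac{\tau_j}{\sigma}\,r^k\,q_{jk}(x). \tag{3}
$$

Integrating against $G$ on each block gives

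$$
f_{0,G}=\sum_{j<J}\sum_{k\ge0}w_{jk}\,q_{jk},\qquad 0\le w_{jk}\le2^{-k}.
$$

Round the weights upward by setting

$$
g=\sum_{j<J}\sum_{k\ge0}\bar w_{jk}\,q_{jk},\qquad
\bar w_{jk}=\begin{cases}\lceil nw_{jk}\rceil/n&\text{if }k<K,\\ 2^{-k}&\text{if }k\ge K.\end{cases}
$$

Then $g\ge f_{0,G}$ everywhere, and

$$
\int g-1\le\sum_{j,k}(\bar w_{jk}-w_{jk})\le J\Big(\frac Kn+2^{1-K}\Big)\le\frac{J(K+2)}n .
$$

Only $JK$ of the rounded weights depend on $G$, and each lies in $\{0,\frac1n,\dots,1\}$. Hence at most $(n+1)^{JK}$ functions $g$ arise. ∎

To let the location vary, we cut each function at the origin and insert a short flat piece.

**Lemma 3.3.** *For $M>0$, the family of all $f_{\nu,G}$ with $|\nu|\le M$ has a $\frac{J(K+2)+1}{n}$-upper cover of size at most $(2nM+2)(n+1)^{JK}$.*

*Proof.* Given $(\nu,G)$, take $g\ge f_{0,G}$ from Lemma 3.2. Put $a=\lfloor n\nu\rfloor/n$ and $b=a+1/n$, so that $a\le\nu\le b$. The density $f_{0,G}$ is even, decreasing on $[0,\infty)$, and at most $1$. Therefore

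$$
f_{\nu,G}(x)\le\begin{cases}g(x-a)&\text{if }x<a,\\ 1&\text{if }a\le x\le b,\\ g(x-b)&\text{if }x>b.\end{cases}
$$

The right side has integral $\int g+1/n$. It depends only on $g$ and $a$, and $a$ takes at most $2nM+2$ values. ∎

### 3.3 Completing the Proof

*Proof of Theorem 1.3.* The estimate $\widehat\mu$ lies in $I=[\min_iX_i,\max_iX_i]$, since otherwise moving it to the nearer endpoint would increase every factor in (1). Let $M=2nR/\delta$. As $\mathbb E|X_i|\le R$, Markov's inequality and a union bound give $I\subseteq[-M,M]$ with probability at least $1-\delta/2$.

Apply Lemma 3.1, with failure probability $\delta/2$, to the cover in Lemma 3.3. Here $\bar f=f_{0,G_n}$, which is feasible in (1). The last term of (2) is therefore nonpositive for $f=f_{\widehat\mu,\widehat G}$. With probability at least $1-\delta$, we obtain

$$
H^2(f_{\widehat\mu,\widehat G},f_{0,G_n})\le\frac4n\Big(J(K+2)+1+JK\log(n+1)+\log\frac{4nM+4}{\delta}\Big)\le\frac{CL}n,
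$$

because $J\le3\log(eR)$ and $K\le2\log(en)$. ∎

*Proof of Remark 1.1.* Suppose $\widehat\mu$ is at distance $d$ from $I$. Moving it to the nearest point of $I$ lowers each $(X_i-\widehat\mu)^2$ by at least $d^2$, and so multiplies the likelihood by at least $e^{nd^2/(2R^2)}$. Hence $d\le R\sqrt{2\log(1/\beta)}\le R/\beta$.

Repeat the proof above with $M=2nR/\delta+R/\beta$. The last term of (2) is now at most $\frac2n\log(1/\beta)$, so Theorem 1.3 holds with $L+\log(1/\beta)$ in place of $L$. The proofs of the other two theorems use the likelihood only through Theorem 1.3. ∎

## 4 Conclusion and Open Problems

The guarantee for (1) comes from a count: there are $O(\log eR)$ blocks of scales, $O(\log en)$ relevant weights per block, and $O(\log en)$ bits per weight. We leave two questions open.

**Logarithmic factors.** We do not claim that $L$ is optimal. Compton et al. (2026) give a sharp local entropy bound for mixtures over a finite dictionary. It would be interesting to know whether such a bound removes one factor of $\log n$ for the estimator (1).

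**The range of scales.** HSS ask whether the bounds $\sigma_{\min}$ and $\sigma_{\max}$ can be dispensed with. Our proof reduces the cost of these bounds to a single factor of $\log(eR)$, but does not remove it.

## Appendix A. Proof of Theorem 1.1

The reflection $x\mapsto2\widehat\mu-x$ preserves $H$, fixes $f_{\widehat\mu,\widehat G}$, and sends $f_{\mu,G_n}$ to $f_{2\widehat\mu-\mu,G_n}$. By the triangle inequality,

$$
H(f_{\mu,G_n},f_{2\widehat\mu-\mu,G_n})\le2H(f_{\mu,G_n},f_{\widehat\mu,\widehat G}).
$$

On the event of Theorem 1.3, the square of the left side is at most $4CL/n$. The two locations on the left are $2|\widehat\mu-\mu|$ apart, so $2|\widehat\mu-\mu|\le\omega_{H^2,G_n}(4CL/n)$. ∎

## Appendix B. Bounding the Modulus of Continuity

### B.1 Proof of Lemma 1.1

Write $f=f_{0,G}$, and let $d>0$ satisfy $H^2(f,f(\cdot+d))\le t$. By translation invariance, it suffices to bound $d$. For an interval $A$, put $P=\int_Af(x)\,dx$ and $Q=\int_Af(x+d)\,dx$. The triangle inequality in $L^2(A)$ gives $\sqrt P\le\sqrt Q+\sqrt t$, and hence

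$$
P-Q\le t+2\sqrt{tQ}. \tag{4}
$$

First take $A=[0,\infty)$. Then $Q\le\frac12$ and $P-Q=\int_0^df\ge d\,f(d)$. Since $t\le\frac1{16}$, inequality (4) gives $f(d)\le2\sqrt t/d$.

Next take $A=[0,1]$. Then $Q\le f(d)\le2\sqrt t/d$, and

$$
P-Q=\int_0^1f-\int_d^{d+1}f=\int_0^d\big(f(x)-f(x+1)\big)\,dx .
$$

Every Gaussian component of $f$ contributes a nonnegative amount to the last integral. If $\sigma\le1$, then $\varphi_\sigma(x+1)\le e^{-1/2}\varphi_\sigma(x)\le\frac58\varphi_\sigma(x)$ for $x\ge0$, and $\int_0^d\varphi_\sigma\ge\int_0^d\varphi_1\ge\frac13\min\{d,1\}$. Thus $P-Q\ge\frac p8\min\{d,1\}$, and (4) yields

$$
\frac p8\min\{d,1\}\le t+\frac{3t^{3/4}}{\sqrt d}. \tag{5}
$$

If $d\ge1$, then (5) and $t\le p/16$ give $d\le48^2\,t^{3/2}p^{-2}$.

If $d<1$, one of the two terms on the right of (5) is at least $pd/16$. So either $d\le16t/p$ or $d\le48^{2/3}t^{1/2}p^{-2/3}$. Since $t\le p\le1$, we have $t/p\le(t/p)^{1/2}\le t^{1/2}p^{-2/3}$, and both alternatives give $d\le16\,t^{1/2}p^{-2/3}$. ∎

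### B.2 Proof of Theorem 1.2

Let $C_1$ be the constant in Theorem 1.1. Apply Lemma 1.1 to $G_n$ with $p=m/n$ and $t=C_1L/n$, which is allowed when $m\ge16C_1L$. Since $t^3/p^4=C_1^3L^3n/m^4$, Theorem 1.1 gives

$$
|\widehat\mu-\mu|\le C\max\Big\{\Big(\frac{L^3n}{m^4}\Big)^{1/2},\Big(\frac{L^3n}{m^4}\Big)^{1/6}\Big\}
$$

with probability at least $1-\delta$. As $L\ge1$, both cases of the theorem follow. ∎

**Remark B.1.** The condition $m\ge n^{1/4}$ alone does not suffice in the second case, for any estimator. Take $n=4$ and $m=2$. Consider the models $(\mu;\sigma_1,\dots,\sigma_4)=(0;1,1,R,R)$ and $(R;R,R,1,1)$. Both have joint density at least $cR^{-2}$ on $[-1,1]^2\times[R-1,R+1]^2$, for a universal $c>0$. Every estimator therefore has error at least $R/2$ with probability at least $8cR^{-2}$ in one of the two models. Taking $\delta=cR^{-2}$ and $R\to\infty$ rules out an error bound that is polylogarithmic in $R$ and $1/\delta$.
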